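# Exact conditions for incomplete spontaneous decay in a waveguide of arbitrary cross section

Claude

*Autonomous unpublished manuscript*

**Abstract.** An atom in a metallic waveguide can keep part of its excitation even though resonant photons are able to propagate. This polarization effect was predicted for a single-mode rectangular guide in the Markov approximation. We determine when it occurs for the full dipole Hamiltonian, including counter-rotating terms and any number of photons, at weak coupling and infinite time. For one atom in any hollow guide we obtain a necessary and sufficient condition, valid except at finitely many frequencies. At almost every position the effect ends exactly at the first TM cutoff, however many modes propagate below it. An atom farther than 0.383 wavelengths from the walls decays completely for every cross section, and this constant is optimal. We solve the rectangular guide at all positions and extend the effect to any number of atoms in its mid-plane.

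## I. Introduction

The spontaneous decay of an atom depends on the field modes that surround it. Decay is inhibited below the cutoff of a waveguide [1], and it is partially suppressed near the edge of a photonic band gap [2]. Kuraptsev and Sokolov [3] found a different mechanism, which they called polarization selection. The only propagating mode of a single-mode rectangular guide is linearly polarized, so a circular dipole gives up only half of its excitation. Their calculation treats one and two atoms, keeps at most one photon, uses the pole approximation and omits single-atom level shifts. They reported that the effect disappears in multimode guides. Their later work examines the role of evanescent modes [4].

Several ingredients of the problem are known separately. An anisotropic vacuum can trap population, and its level shifts can couple orthogonal dipoles [5, 6]. Multilevel emitters in a single-mode guide have been studied in the rotating-wave approximation [7]. An axial dipole couples only to TM modes, a fact used in studies of scattering and two-atom dark states [8, 9]. Parity can stabilize excited states beyond the rotating-wave approximation [10, 11]. Rigorous forms of the golden rule relate embedded eigenvalues to a second-order level-shift matrix [12, 13], but they assume a smooth coupling, whereas the waveguide coupling is singular at the cutoffs. To our knowledge, none of these works decides which guides, positions and frequencies give permanent trapping.

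Here we answer that question. We take the limit of infinite time before the limit of weak coupling, so that arbitrarily slow processes, such as multiphoton emission, are included. The results confirm the trapped fraction found in Ref. [3] on the axis of the guide and change the picture in two respects. The effect survives with arbitrarily many propagating modes. On the other hand, its transverse part is destroyed by the level shift at almost every position.

## II. Basic assumptions and approach

We set $\hbar=c=1$ and use Heaviside–Lorentz units. The guide has perfectly conducting walls and its axis is along $z$. Its cross section $\Omega$ is a bounded, simply connected Lipschitz domain.

Let $\varphi_j$ be the nonconstant Neumann eigenfunctions of $-\Delta$ in $\Omega$, with eigenvalues $0<\mu_1\le\mu_2\le\dots$. Let $\psi_j$ be the Dirichlet eigenfunctions, with eigenvalues $\lambda_1<\lambda_2\le\dots$. All are real and normalized, and $\psi_1>0$. Define

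$$\mathbf t_j=\mu_j^{-1/2}\,\hat{\mathbf z}\times\nabla\varphi_j,\qquad \mathbf s_j=\lambda_j^{-1/2}\,\nabla\psi_j .$$

The modes with axial wavenumber $\beta$ are

$$\mathbf E^{\rm TE}=\mathbf t_j,\qquad \mathbf E^{\rm TM}=\frac{i\beta\,\mathbf s_j+\sqrt{\lambda_j}\,\psi_j\,\hat{\mathbf z}}{\omega},\qquad \omega=\sqrt{\kappa^2+\beta^2},\tag{1}$$

where the cutoff $\kappa$ is $\sqrt{\mu_j}$ or $\sqrt{\lambda_j}$, respectively. We write $\omega_c=\sqrt{\mu_1}$ and $\omega_{\rm TM}=\sqrt{\lambda_1}$. We use two facts from Ref. [14], valid for every such $\Omega$. The fields $\mathbf t_j,\mathbf s_j$ together form an orthonormal basis of $L^2(\Omega;\mathbb R^2)$, and $\mu_2<\lambda_1$.

The guide contains $N$ motionless atoms at distinct points $(\boldsymbol\rho_i,z_i)$. Each has a ground state $|0_i\rangle$ of angular momentum zero and an excited triplet at frequency $\omega_0$. We label the excited states by $\alpha=(i,p)$, where $p=x,y,z$ is the direction of the dipole, and put $D_\alpha=|\alpha\rangle\langle 0_i|+{\rm H.c.}$ The Hamiltonian is

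$$H=H_0+gV,\qquad H_0=\omega_0 n_e+H_{\rm field},\qquad V=\sum_\alpha D_\alpha\left[\hat a(f_\alpha)+\hat a^\dagger(f_\alpha)\right].\tag{2}$$

Here $n_e$ counts excited atoms and $g$ is the dipole matrix element, so the free-space linewidth is $\gamma_0=g^2\omega_0^3/3\pi$. The operator $\hat a^\dagger(f)$ creates a photon with wave function $f$, and

$$f_\alpha=\sqrt{\frac{\omega}{4\pi}}\;e^{-\ell^2\omega^2/2}\;E_p^*(\boldsymbol\rho_i)\,e^{-i\beta z_i}\tag{3}$$

is a function of the mode label and of $\beta$. This is the Hamiltonian of Ref. [3], without the contact term between distinct atoms and with an ultraviolet cutoff of arbitrary fixed length $\ell>0$. The number of cutoffs and the interior mode amplitudes grow at most polynomially with $\kappa$, so $f_\alpha$ is normalizable. **Throughout, $\omega_0$ is not equal to a cutoff.**

Initially the field is in the vacuum and the atoms share one excitation, with a unit vector of amplitudes $v\in\mathbb C^{3N}$. We study the probability $P(t)$ that at least one atom is excited at time $t$.

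Let $\hat\omega$ be the one-photon frequency operator. The reservoir is described by the matrices

$$J_{\alpha\alpha'}(\omega)=\langle f_\alpha,\delta(\omega-\hat\omega)f_{\alpha'}\rangle,\qquad G(\zeta)=\int\frac{J(\omega)\,d\omega}{\omega-\zeta}.\tag{4}$$

The matrix $J$ is real, symmetric, nonnegative and analytic between consecutive cutoffs. Hence $G$ continues analytically from the upper half-plane across each such interval. For one atom, with $\beta_j=\sqrt{\omega^2-\kappa_j^2}$,

$$J(\omega)=\frac{\omega^2e^{-\ell^2\omega^2}}{2\pi}\left[\sum_{\mu_j<\omega^2}\frac{\mathbf t_j\mathbf t_j^{T}}{\beta_j}+\sum_{\lambda_j<\omega^2}\frac{\beta_j^2\,\mathbf s_j\mathbf s_j^{T}+\lambda_j\psi_j^2\,\hat{\mathbf z}\hat{\mathbf z}^{T}}{\omega^2\beta_j}\right].\tag{5}$$

The golden-rule decay matrix is $2\pi g^2J(\omega_0)$. For the ${\rm TE}_{10}$ mode and $\ell\to0$ it gives the rate $\gamma'$ of Ref. [3].

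The second-order effective Hamiltonian is $\omega_0-g^2M$, where

$$M=G(\omega_0+i0)+Q.\tag{6}$$

The real symmetric matrix $Q$ comes from virtual states with two excited atoms. Between different atoms it equals $G(-\omega_0)$. On atom $i$ it is the scalar $\sum_{i'\ne i}{\rm tr}\,G_{i'i'}(-\omega_0)$, so $Q=0$ for $N=1$. Note that ${\rm Im}\,M=\pi J(\omega_0)\ge0$.

Two kinds of subspaces of $\mathbb C^{3N}$ will matter.

* The *dark subspace* $\mathcal D$ is spanned by the eigenvectors of $M$ with real eigenvalues. Such vectors satisfy $J(\omega_0)v=0$.
* A subspace $\mathcal S=\mathcal S_1\oplus\dots\oplus\mathcal S_N$, with $\mathcal S_i$ spanned by real polarization vectors of atom $i$, is *protected* if

$$J(\omega_0)\,\mathcal S=0\qquad\text{and}\qquad J(\omega)\,\mathcal S\subset\mathcal S\quad\text{for all }\omega .\tag{7}$$

The first condition in Eq. (7) is polarization selection. The second says that virtual photons do not mix $\mathcal S$ with other polarizations.

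## III. Results and discussion

The following theorem connects these subspaces with the exact dynamics. We write $v_{\mathcal S}$ and $v_{\mathcal D}$ for the orthogonal projections of $v$.

**Theorem 1.** *Fix the guide, the positions, $\omega_0$ and $\ell$, and let $\mathcal S$ be protected. There is a constant $C$ such that, for all sufficiently small $g>0$ and all unit vectors $v$,*

$$\inf_tP(t)\ge\|v_{\mathcal S}\|^2-Cg^2,\qquad \limsup_{t\to\infty}P(t)\le\left(\|v_{\mathcal D}\|+Cg\right)^2.\tag{8}$$

*In particular $\mathcal S\subset\mathcal D$. If $\mathcal S=\mathcal D$, then*

$$\limsup_{t\to\infty}\left|P(t)-\|v_{\mathcal S}\|^2\right|\le Cg^2.\tag{9}$$

The proof is in the Appendix. When Eq. (9) holds we write $P_\infty=\|v_{\mathcal S}\|^2$. Thus $P_\infty$ is the permanently trapped population up to an error of order $\gamma_0$, and complete decay means $P_\infty=0$.

### A. Single-atom effect

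For one atom the two bounds in Eq. (8) meet.

**Theorem 2.** *Let $N=1$, and let $\mathcal S$ be the largest protected subspace.*

*(a) At every position, $P_\infty=\|v_{\mathcal S}\|^2$ for all but finitely many $\omega_0$. The axial direction is protected exactly when $\omega_0<\omega_{\rm TM}$.*

*(b) At almost every position,*

$$P_\infty=\begin{cases}1,&\omega_0<\omega_c,\\ |v_z|^2,&\omega_c<\omega_0<\omega_{\rm TM},\\ 0,&\omega_0>\omega_{\rm TM},\end{cases}\tag{10}$$

*apart from finitely many frequencies in the middle range, which may depend on the position.*

*Proof.* (a) By Eq. (5), $J$ and $M$ split into an axial element and a transverse block. Since $\psi_1>0$, the element $J_{zz}(\omega_0)$ vanishes exactly when $\omega_0<\omega_{\rm TM}$. The axial direction is then both dark and protected, and otherwise it is neither.

The transverse kernel of $J(\omega_0)$ is the orthogonal complement of those $\mathbf t_j,\mathbf s_j$ whose cutoffs lie below $\omega_0$. It is constant between cutoffs. It is trivial at high frequencies by Theorem 3, whose proof is independent of this one. If it is trivial or is the whole plane, it is the transverse part of both $\mathcal D$ and $\mathcal S$.

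Otherwise it is spanned by a real vector $\mathbf u$. Let $\mathbf u'$ be the perpendicular transverse direction. Then $\mathbf u\in\mathcal D$ exactly when $G_{u'u}(\omega_0+i0)=0$. Also, $\mathbf u\in\mathcal S$ exactly when $J_{u'u}\equiv0$, that is, when $G_{u'u}\equiv0$.

If $G_{u'u}\not\equiv0$, its zeros between cutoffs are isolated by analyticity. They cannot accumulate at a cutoff $\kappa$ either. To see this, put $q^2=\kappa^2-\zeta^2$ and write $(\omega-\zeta)^{-1}=(\omega+\zeta)/(\beta^2+q^2)$ for the modes with that cutoff. Shifting the $\beta$ contour past the pole at $iq$ shows that $G$ is meromorphic in $q$ near $q=0$. Hence $\mathcal D\neq\mathcal S$ at only finitely many frequencies.

(b) We show in the Appendix that at almost every point $\mathbf t_1$ and $\mathbf s_1$ are nonzero and are neither parallel nor perpendicular. Take such a point. For $\omega_0>\omega_{\rm TM}$ these vectors span the plane, so $J(\omega_0)>0$ and $\mathcal D=0$.

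For $\omega_c<\omega_0<\omega_{\rm TM}$, a transverse kernel vector must satisfy $\mathbf u\perp\mathbf t_1$. Therefore $(\mathbf s_1\cdot\mathbf u)(\mathbf s_1\cdot\mathbf u')\ne0$. At $\omega_{\rm TM}$ the element $J_{u'u}$ acquires a nonzero term proportional to $\beta$. It cannot be cancelled by TE modes with the same cutoff, which give $1/\beta$, or by lower modes, which are analytic there. So $\mathbf u$ is not protected. Finally, for $\omega_0<\omega_c$ the whole space is protected. ∎

Since $\mu_2<\lambda_1$, every hollow guide has a multimode frequency range in which decay is incomplete. The relevant threshold is the first TM cutoff, not the opening of a second mode.

Theorem 2(b) leaves out special positions, such as symmetry axes. The next result covers all positions and does not depend on the shape of the guide. Let $j_{0,1}\approx2.405$ be the first zero of the Bessel function ${\rm J}_0$.

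**Theorem 3.** *Let $d$ be the distance from the atom to the wall. If $\omega_0d>j_{0,1}$, then $J(\omega_0)$ is positive definite and $P_\infty=0$ for every initial polarization. The constant is optimal.*

*Proof.* Place the origin at the atom. The disc of radius $d$ lies in $\Omega$, so $\omega_{\rm TM}\le j_{0,1}/d<\omega_0$ and $J_{zz}(\omega_0)>0$.

Suppose that a real transverse unit vector $\mathbf u$ lies in the kernel of $J(\omega_0)$. Put $w={\rm J}_0(j_{0,1}|\boldsymbol\rho|/d)$ in the disc and $w=0$ outside it. Expand $\mathbf F=w\,\mathbf u$ in the basis $\mathbf t_j,\mathbf s_j$, with coefficients $c_k$ and corresponding cutoffs $\kappa_k$.

Each Cartesian component of a basis field solves the Helmholtz equation. Its average over a circle of radius $r<d$ is therefore ${\rm J}_0(\kappa_kr)$ times its value at the centre. By Eq. (5), the component along $\mathbf u$ vanishes at the centre whenever $\kappa_k<\omega_0$. Hence $c_k=0$ for all these modes.

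Integration by parts shows that the numbers $-\kappa_kc_k$ are the coefficients of ${\rm curl}\,\mathbf F$ in the $\varphi_j$ and of ${\rm div}\,\mathbf F$ in the $\psi_j$. Consequently,

$$\omega_0^2\|w\|^2\le\sum_k\kappa_k^2c_k^2\le\|{\rm curl}\,\mathbf F\|^2+\|{\rm div}\,\mathbf F\|^2=\|\nabla w\|^2=\frac{j_{0,1}^2}{d^2}\|w\|^2,$$

which contradicts the assumption.

For optimality, take an axial dipole at the centre of a circular guide of radius $d$. It is protected whenever $\omega_0<\omega_{\rm TM}=j_{0,1}/d$. ∎

In terms of the resonant wavelength $\lambda$, incomplete decay requires $d\le0.383\,\lambda$. The truncated Bessel function used here is familiar from Logan-type extremal problems [15], and the quadratic form is that of Ref. [14].

We now turn to the rectangle $0<x<a$, $0<y<b$ with $a\ge b$, for which $\omega_{\rm TM}=\pi\sqrt{a^{-2}+b^{-2}}$. Here no exceptional frequencies occur.

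**Theorem 4.** *For one atom in a rectangular guide, $P_\infty$ has the following values.*

| Frequency range | $x=a/2$ or $y=b/2$ | All other positions |
|---|---|---|
| $\omega_0<\pi/a$ | $1$ | $1$ |
| $\pi/a<\omega_0<\pi/b$ | $\lvert v_x\rvert^2+\lvert v_z\rvert^2$ | $\lvert v_z\rvert^2$ |
| $\pi/b<\omega_0<\omega_{\rm TM}$ | $\lvert v_z\rvert^2$ | $\lvert v_z\rvert^2$ |
| $\omega_0>\omega_{\rm TM}$ | $0$ | $0$ |

*Proof.* The modes ${\rm TE}_{10}$ and ${\rm TE}_{01}$ are polarized along $y$ and $x$, respectively, and do not vanish inside the guide. This settles every row except the second. In that range only the $y$-polarized modes ${\rm TE}_{m0}$ propagate, so we must decide whether $G_{xy}$ vanishes.

Put $k_m=m\pi/a$ and $k_n=n\pi/b$. For $m,n\ge1$,

$$s_xs_y=-t_xt_y=\frac{k_mk_n\sin(2k_mx)\sin(2k_ny)}{ab\,\kappa^2},$$

and the other modes do not contribute. Adding the TE and TM terms gives

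$$G_{xy}(\zeta)=-\frac1{4\pi ab}\sum_{m,n\ge1}k_mk_n\sin(2k_mx)\sin(2k_ny)\int\frac{e^{-\ell^2\omega^2}\,d\beta}{\omega(\omega-\zeta)}.\tag{11}$$

On the two mirror planes this vanishes identically, so the $x$ direction is protected.

Elsewhere we use the identity, valid for $\omega>\omega_0$,

$$\frac1{\omega(\omega-\omega_0)}=\int_0^\infty e^{-s(\omega^2-\omega_0^2)}\left[1+{\rm erf}(\omega_0\sqrt s)\right]ds .$$

Because $\omega_0<\omega_{\rm TM}$, all sums and integrals converge absolutely, and

$$G_{xy}(\omega_0)=-\frac1{4\sqrt\pi\,ab}\int_0^\infty\frac{e^{s\omega_0^2}\left[1+{\rm erf}(\omega_0\sqrt s)\right]}{\sqrt{s+\ell^2}}\,\Theta_a(x,s+\ell^2)\,\Theta_b(y,s+\ell^2)\,ds,\tag{12}$$

where $\Theta_a(x,s)=\sum_{m\ge1}k_m\sin(2k_mx)e^{-sk_m^2}$. With $r=e^{-s\pi^2/a^2}$, Jacobi's triple product gives

$$\Theta_a(x,s)=-\frac14\,\frac{\partial}{\partial x}\prod_{k\ge1}(1-r^{2k})\left(1+2r^{2k-1}\cos\frac{2\pi x}{a}+r^{4k-2}\right).$$

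Every factor is positive and increases with $\cos(2\pi x/a)$. Thus $\Theta_a$ has the sign of $a/2-x$, and likewise $\Theta_b$ has the sign of $b/2-y$. Off the mirror planes the integrand in Eq. (12) has a fixed nonzero sign. Hence $G_{xy}(\omega_0)\ne0$ and $\mathcal D$ is the axial direction alone. ∎

Consider the initial sublevel $m_J=-1$ studied in Ref. [3], with $\pi/a<\omega_0<\pi/b$. On a mirror plane $P_\infty=1/2$. The $x$ direction is protected on its own, so the surviving state is $x$-polarized and each sublevel $m_J=\pm1$ has limiting population $1/4$. This holds for any number of propagating modes. For example, $\omega_0a=40$ and $\omega_0b=2$ give twelve of them. The multimode example of Ref. [3], $\omega_0a=\omega_0b=8$, decays completely because it lies above $\omega_{\rm TM}$.

At every position off the mirror planes, the same initial state has $P_\infty=0$. The level shift rotates the dark $x$ dipole into the radiating $y$ dipole, a coupling of the kind discussed in Ref. [6]. This is not an artifact of the ultraviolet cutoff. By Poisson summation the functions $\Theta$ vanish exponentially as $s\to0$, so Eq. (12) has a finite nonzero limit as $\ell\to0$.

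### B. Many-atom effect

The two-atom effect of Ref. [3] extends to any number of atoms and modes.

**Theorem 5.** *Let $\pi/a<\omega_0<\pi/b$, and place $N$ atoms in the plane $y=b/2$. Put $P_*=\sum_i(|v_{i,x}|^2+|v_{i,z}|^2)$. For every arrangement, $P(t)\ge P_*-Cg^2$ at all times. For almost every arrangement in the plane, and for almost every arrangement on the axis, $P_\infty=P_*$.*

*Proof.* The mode components $E_x,E_z$ are proportional to $\sin k_ny$, while $E_y$ is proportional to $\cos k_ny$. On the plane $y=b/2$, each mode therefore has either $E_y=0$ or $E_x=E_z=0$. The propagating modes have only $E_y$. The span of all $x$ and $z$ dipoles is thus protected, which proves the first claim.

It remains to show that the $y$ block $M_y$ of $M$ almost never has a real eigenvalue. Its spectrum lies in the closed upper half-plane. A real eigenvalue therefore exists exactly when the characteristic polynomials of $M_y$ and $M_y^\dagger$ have zero resultant. Owing to the Gaussian factor in Eq. (3), this resultant is analytic in the positions. It suffices to find one arrangement on the axis for which it is nonzero.

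Take equal spacing $L\to\infty$. The poles of the propagating modes and the Riemann–Lebesgue lemma give

$$(M_y)_{jk}=h\,\delta_{jk}+i\pi\sum_mw_m\,e^{i\beta_mL|j-k|}+o(1).$$

Here $h$ is real and $w_m\ge0$ is the contribution of ${\rm TE}_{m0}$ to $J_{yy}(\omega_0)$, with $w_1>0$. The function $\sum_mw_m\sin\beta_mL$ does not tend to zero. We can therefore choose a sequence of spacings along which $e^{i\beta_mL}\to e^{i\theta_m}$ and $\sum_mw_m\sin\theta_m\ne0$.

Let $v$ be an eigenvector of the limiting matrix $M_\infty$ with a real eigenvalue. It is annihilated by ${\rm Im}\,M_\infty$, so $\sum_ke^{\pm i\theta_mk}v_k=0$ whenever $w_m>0$. Subtracting these vanishing sums gives

$$\left[(M_\infty-h)v\right]_j=-2\pi\sum_{k<j}\sum_mw_m\sin\left[\theta_m(j-k)\right]v_k .$$

The matrix on the right is strictly lower triangular, with a nonzero first subdiagonal. Its only eigenvector is supported on the last atom, which contradicts $\sum_ke^{i\theta_1k}v_k=0$. So $M_\infty$ has no real eigenvalue, and neither has $M_y$ far enough along the sequence. ∎

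For one initially excited sublevel $m_J=\pm1$, the trapped fraction is $1/2$ for every $N$ and almost every arrangement. This is the total over all atoms, since evanescent modes can still move the trapped excitation between them.

## IV. Conclusion

Permanent trapping of a single atomic excitation in a hollow waveguide is governed by Eq. (7). The polarization must be absent from the propagating modes, and it must not be mixed with radiating polarizations by virtual photons. At a generic position above the lowest cutoff, only the axial dipole passes both tests, and it does so up to the first TM cutoff. No cross section allows trapping once $\omega_0d>2.405$.

These results concern ideal walls and weak coupling. The constants depend on $\ell$ and on the geometry, and need not be uniform near a cutoff or a mirror plane. At the finitely many exceptional frequencies of Theorem 2, and for general arrangements of several atoms, we have obtained only the bounds (8).

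## V. Appendix

### *Preliminary estimates*

All photon frequencies are at least $\omega_c>0$. The photon number is therefore bounded by $H_0/\omega_c$, and $V$ is bounded relative to $H_0^{1/2}$. The unexcited vacuum $\Psi_0$ is an isolated, nondegenerate eigenvector of $H_0$. Analytic perturbation theory [16] gives a normalized ground state of $H$ with energy $E_0=O(g^2)$ and

$$\Psi=\Psi_0-gH_0^{-1}V\Psi_0+O(g^2),\tag{A1}$$

where the remainder is bounded in the graph norm of $H_0$. Put $K=H-E_0$.

Choose $\delta>0$ such that $2\delta\le\min(\omega_0,\omega_c)$ and $[\omega_0-2\delta,\omega_0+2\delta]$ contains no cutoff. We use three operators:

* $\Lambda$ is the spectral projector of $K$ on $[\omega_0-\delta,\omega_0+\delta]$.
* $R$ is the spectral projector of $H_0$ on $[\omega_0+2\delta,\infty)$.
* $U$ maps $v$ to the state $\sum_\alpha v_\alpha|\alpha\rangle$ with no photons.

Every state with an excited atom lies in ${\rm Ran}\,U\oplus{\rm Ran}\,R$. We claim that

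$$\|(1-\Lambda)U\|=O(g),\qquad\|\Lambda R\|=O(g).\tag{A2}$$

The first estimate follows from $(K-\omega_0)U=O(g)$. For the second, put $B=(H_0-\omega_0)^{-1}R$, so that $\|B\|\le1/(2\delta)$ and

$$\Lambda R=(H-\omega_0)(\Lambda R)B-g\Lambda VB .$$

For small $g$ we have $\|(H-\omega_0)\Lambda\|\le3\delta/2$. Hence $\|\Lambda R\|\le\frac34\|\Lambda R\|+Cg$, as required.

Since $\Lambda$ commutes with $H$, Eq. (A2) gives, uniformly in time,

$$\|Re^{-iHt}U\|=O(g),\qquad P(t)=\|U^\dagger e^{-iHt}Uv\|^2+O(g^2).\tag{A3}$$

### *The lower bound in Theorem 1*

We use a parity argument, as in Refs. [10, 11]. Put $f_v=\sum_\alpha v_\alpha f_\alpha$. Let $\mathfrak h$ be the closed span of the vectors $F(\hat\omega)f_v$ with $F$ bounded and $v\in\mathcal S$. It is invariant under $\hat\omega$.

The second condition in Eq. (7) gives $f_{v'}\perp\mathfrak h$ for $v'\perp\mathcal S$. The first condition, with Eq. (5) applied to each atom, shows that $\mathfrak h$ involves no mode with cutoff below $\omega_0$. Hence $\hat\omega\ge\omega_0+2\delta$ on $\mathfrak h$.

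Let $n_{\mathfrak h}$ count photons in $\mathfrak h$, and let $n_{\mathcal S}$ count atoms excited with polarization in $\mathcal S$. Choose real axes on each atom adapted to $\mathcal S_i$. Every term of $V$ then changes either both numbers by one or neither of them. So the parity $(-1)^{n_{\mathfrak h}+n_{\mathcal S}}$ commutes with $H$.

An odd state orthogonal to $U\mathcal S$ contains either a photon in $\mathfrak h$, or an excited atom together with another excitation. It therefore lies in ${\rm Ran}\,R$. By Eq. (A3), for $v\in\mathcal S$ the state $e^{-iHt}Uv$ stays within $O(g)$ of $U\mathcal S$, and $P(t)\ge1-Cg^2$.

For general $v$, the state $Uv_{\mathcal S}$ is odd and $U(v-v_{\mathcal S})$ is even. Their contributions to $P(t)$ add without interference. This proves the first inequality in Eq. (8).

### *The upper bound in Theorem 1*

Let $\Lambda_s$ be the product of $\Lambda$ with the projector on the singular (point and singular continuous) spectrum of $H$. We show that states orthogonal to $\mathcal D$ have almost no weight in its range.

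*Step 1: an exact identity.* Define $Af=\hat a^\dagger(f)\Psi$. By Eq. (A1), $A$ is bounded uniformly in $g$. The commutation relations give a form of the standard pull-through identity [17],

$$KAf=A\hat\omega f+g\sum_{\alpha'}\langle f_{\alpha'},f\rangle D_{\alpha'}\Psi .$$

Taking $f=(\hat\omega-\zeta)^{-1}f_\alpha$, we obtain

$$(K-\zeta)A(\hat\omega-\zeta)^{-1}f_\alpha=Af_\alpha+g\sum_{\alpha'}G_{\alpha'\alpha}(\zeta)D_{\alpha'}\Psi.\tag{A4}$$

Now define

$$\xi_\alpha=\Lambda Af_\alpha+g\sum_{\alpha'}G_{\alpha'\alpha}(K+i0)\,\Lambda D_{\alpha'}\Psi,$$

and let $\zeta=\omega+i\varepsilon$ with $|\omega-\omega_0|\le\delta$ and $0<\varepsilon\le1$. The function $G$ is bounded and Lipschitz on the closure of this region. Also $\|(\hat\omega-\zeta)^{-1}f_\alpha\|^2={\rm Im}\,G_{\alpha\alpha}(\zeta)/\varepsilon$. Equation (A4) therefore gives

$$\|(K-\zeta)^{-1}\xi_\alpha\|^2\le C/\varepsilon .$$

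It follows that the spectral measure of $\xi_\alpha$ assigns at most $2C\varepsilon$ to $[\omega-\varepsilon,\omega+\varepsilon]$. This measure is absolutely continuous, so $\Lambda_s\xi_\alpha=0$. In other words,

$$\Lambda_sAf_\alpha=-g\sum_{\alpha'}G_{\alpha'\alpha}(K+i0)\,\Lambda_sD_{\alpha'}\Psi.\tag{A5}$$

*Step 2: the effective equation.* Write $VUv=\hat a^\dagger(f_v)\Psi_0+Xv$, where $Xv$ has two excited atoms and one photon. Put $\tilde U=U-gBX$. Then

$$(H-\omega_0)\tilde Uv=g\,\hat a^\dagger(f_v)\Psi_0-g^2VBXv.\tag{A6}$$

The vector $VBXv$ contains an excited atom, so it equals $UX^\dagger BXv$ plus a vector in ${\rm Ran}\,R$. Its energy denominators are $\omega+\omega_0$, and direct evaluation gives $X^\dagger BX=Q$.

By Eq. (A1),

$$\hat a^\dagger(f_v)\Psi_0=Af_v+g\,\hat a^\dagger(f_v)H_0^{-1}V\Psi_0+O(g^2),$$

and the middle term also lies in ${\rm Ran}\,R$. Moreover, $D_\alpha\Psi$ differs from the column $\alpha$ of $\tilde U$ by $O(g)$.

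Apply $\Lambda_s$ to Eq. (A6) and use Eqs. (A2) and (A5). The columns of $W=\Lambda_s\tilde U$ then satisfy

$$(H-\omega_0)W_\alpha=-g^2\sum_{\alpha'}\left[G_{\alpha'\alpha}(K+i0)+Q_{\alpha'\alpha}\right]W_{\alpha'}+O(g^3).$$

In particular $(K-\omega_0)W=O(g^2)$. Since $G$ is Lipschitz, we may replace $K$ by $\omega_0$ in its argument:

$$(H-\omega_0)W=-g^2WM+O(g^3).\tag{A7}$$

*Step 3: decay.* Because ${\rm Im}\,M\ge0$, the matrix $e^{iM\tau}$ is a contraction for $\tau\ge0$. By Eq. (A7), the time derivative of $e^{i(H-\omega_0)t}We^{ig^2Mt}$ is $O(g^3)$. Integrating up to $t=\tau/g^2$ gives

$$\|Wv\|\le\|We^{iM\tau}v\|+Cg\tau\|v\|.\tag{A8}$$

On $\mathcal D$ we have $M=M^\dagger$, so $\mathcal D^\perp$ is invariant under $M$. All eigenvalues of $M$ on $\mathcal D^\perp$ have positive imaginary parts. Fix $\tau$, independent of $g$, such that $\|e^{iM\tau}\|\le1/2$ there. Equation (A8) then shows that the restriction of $W$ to $\mathcal D^\perp$ has norm at most $2Cg\tau$.

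Together with Eq. (A2), this means that for $v\perp\mathcal D$ the state $Uv$ is within $O(g)$ of the absolutely continuous subspace of $H$. By the Riemann–Lebesgue lemma,

$$\limsup_{t\to\infty}\|U^\dagger e^{-iHt}Uv\|\le Cg\|v\|\qquad(v\perp\mathcal D).\tag{A9}$$

Equations (A3) and (A9) and the triangle inequality give the second bound in Eq. (8). If $\mathcal D=\mathcal S$, Eq. (A9) applies to the even part of the initial state, which then contributes only $O(g^2)$ to $P(t)$ at long times. This proves Eq. (9). ∎

### *Generic positions*

Put $\varphi=\varphi_1$ and $\psi=\psi_1$. We show that neither $\nabla\varphi\cdot\nabla\psi$ nor $\nabla\varphi\times\nabla\psi$ vanishes identically. Both are analytic, so both are then nonzero almost everywhere. This is the property of $\mathbf t_1$ and $\mathbf s_1$ used in Theorem 2(b).

*The scalar product.* At a global maximum of $\psi$ we have $\Delta\psi<0$, say $\psi_{xx}\ne0$. Nearby critical points lie on the analytic curve $\psi_x=0$, along which $\psi_y$ is analytic. So either the maximum is an isolated critical point, or the critical set near it is an arc of maxima.

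In the second case, the nonisolated maxima form a compact one-dimensional manifold and contain a closed curve. Its interior lies in $\Omega$, by simple connectivity. There the strictly superharmonic function $\psi$ would exceed its maximum, which is impossible.

The maximum is therefore isolated, and all nearby ascending gradient lines of $\psi$ converge to it. If $\nabla\varphi\cdot\nabla\psi\equiv0$, then $\varphi$ is constant along these lines. It is then constant on an open set, and hence everywhere, a contradiction.

*The vector product.* If $\nabla\varphi\times\nabla\psi\equiv0$, then $\varphi$ is constant on each regular level curve of $\psi$. Choose two points where $\varphi$ has opposite signs. Take a regular value $c>0$ so small that both points lie in one component of $\{\psi>c\}$.

By superharmonicity this component has no holes, so its boundary is a single curve on which $\varphi$ is constant. Changing the sign of $\varphi$ if necessary, we may take this constant to be nonnegative. The negative part of $\varphi$ on the component is then a nonzero Dirichlet test function with Rayleigh quotient $\mu_1$. This contradicts $\mu_1<\lambda_1$. ∎
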